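\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\law}{\overset{\rm law}{\longrightarrow}}

\begin{document}

\begin{center}
{\large\bf Parameter estimation and a Darling--Kac theorem\\ for null recurrent fractional diffusions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract:}
Let $X$ solve $dX_t=b(X_t)dt+dB_t$, where $B$ is a fractional Brownian motion with Hurst parameter $H>\frac12$ and $b$ decays at least like $|x|^{-\gamma}$ for some $\gamma>\frac1H-1$. The drift may be arbitrarily large on compact sets. We prove that $X$ stays close to $B$ at large scales and that, almost surely, its additive functionals are equivalent to constant multiples of the local time of $B$. Neither the bound on $H$ nor the bound on $\gamma$ can be relaxed. We deduce that the associated statistical model is locally asymptotically mixed normal with rate $T^{(1-H)/2}$, and that the maximum likelihood estimator is strongly consistent and efficient. The main step replaces the Markov property by the reflection positivity of the noise.}

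\section{Introduction}

Consider a standard Brownian motion $W$, a compactly supported Lipschitz function $f\neq0$, and the equation
\begin{equation}\label{bm}
dX_t=\theta f(X_t)\,dt+dW_t,
\end{equation}
where $\theta$ is to be estimated from $(X_t)_{t\le T}$. This is the simplest nonlinear model which is not ergodic. The process returns to the support of $f$ forever, but it spends a vanishing fraction of its time there. Its behavior as $T\to\infty$ is well understood:
\begin{itemize}
\item $(T^{-1/2}X_{Tt})_{t\ge0}$ converges in law to a skew Brownian motion, which is a Brownian motion only if $\theta\int f=0$, see \cite{LG};
\item integrable additive functionals of $X$, divided by $\sqrt T$, converge in law to multiples of a Brownian local time (the Darling--Kac theorem \cite{DK});
\item the maximum likelihood estimator (MLE) converges at rate $T^{1/4}$ to a mixed normal law, see \cite{HK,HL} for the general theory.
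\end{itemize}
The proofs use the scale function of $X$, or the decomposition of its path into independent cycles.

Both tools are lost when $W$ is replaced by a fractional Brownian motion $B$ with Hurst parameter $H\in(\frac12,1)$. Es-Sebaiy and Nourdin \cite{EN} asked how non-ergodic drift estimation is affected by this replacement, and they answered the question for the least squares estimator of a bridge. Their equation is linear, so it can be solved explicitly. The same is true of the related models in \cite{BEO,CFLZ}. The purpose of this paper is to answer the question for the nonlinear equation
\begin{equation}\label{sde}
X_0=x;\qquad dX_t=b(X_t)\,dt+dB_t,\quad t\ge0.
\end{equation}
Writing $\jb{z}=(1+z^2)^{1/2}$, we assume that $b$ is Lipschitz and that, for almost every $z\in\R$,
\begin{equation}\label{A}
|b(z)|+\jb{z}\,|b'(z)|\le K\jb{z}^{-\gamma},\qquad\mbox{where $K\ge1$ and $\frac1H-1<\gamma<1$.}
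\end{equation}
The constant $K$ is arbitrary. Drifts which decay faster, for instance those with compact support, satisfy (\ref{A}) as well. Let $L_T$ be the local time of $B$ at zero, which is of order $T^{1-H}$. We prove the following in Theorems \ref{th1} and \ref{th2}:
\begin{itemize}
\item almost surely, $X_T-B_T=o(T^H)$, so that no skew process appears in the limit;
\item there are $\delta>0$ and an infinite measure $\mu$ such that, for all bounded $f$ with compact support,
\begin{equation}\label{dk}
\int_0^Tf(X_t)\,dt=\mu(f)\,L_T+O(T^{1-H-\delta})\quad\mbox{almost surely};
\end{equation}
\item if $b=b_0+\sum_{i=1}^d\theta_if_i$ with compactly supported $f_i$, then the MLE is strongly consistent and asymptotically efficient, and
\[
T^{\frac{1-H}2}(\widehat\theta_T-\theta)\law(L_1\Gamma)^{-1/2}G,
\]
where $\Gamma$ is a positive definite matrix and $G\sim\mathcal N(0,{\rm Id})$ is independent of $B$.
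\end{itemize}
The likelihood cannot be replaced by the Young least squares estimator of \cite{EN}. Indeed, for $b=\theta f$ that estimator is $\int_0^Tf(X_t)dX_t/\int_0^Tf(X_t)^2dt$. Its numerator is bounded by the chain rule, so it tends to $0$ whatever $\theta$ is.

Let us explain where the difficulty lies. If $X$ spends a time $T^{1-H}$ near the origin, then a localized drift moves it by $T^{1-H}\ll T^H$, and $X$ should behave like $B$. This reasoning is circular. Moreover it fails for an infinitely strong drift, since a reflecting wall moves the path by an amount of order $T^H$. One has to show that a finite barrier, however high, does not act as a wall, although the noise remembers all previous attempts to cross it. We do so by adding random kicks to the dynamics. The effect of one kick is bounded below by the product of a functional of the past and of its mirror image in the future. For $H>\frac12$ the noise is reflection positive, so these two factors are positively correlated. The total effect of the kicks is easy to bound, and this gives a first nontrivial estimate on the time spent near the origin. An induction on scales then leads to (\ref{dk}).

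We now mention the closest earlier work; see \cite{ABP} for a recent survey of inference for fractional diffusions. For confining drifts, ergodicity is due to Hairer \cite{Ha}. Estimation in the ergodic case is studied in \cite{KLB,HN,PTV}, and local asymptotic normality is proved in \cite{LNT}. Tudor and Viens \cite{TV} study the MLE for nonlinear drifts and prove its consistency under a nondegeneracy condition, without a limit law. For $b=0$, limit theorems of the type (\ref{dk}) are classical and their fluctuations are known, see \cite{Je2,HNX,JNNP}; Lemma \ref{free} below belongs to this circle of ideas. To our knowledge, neither a Darling--Kac theorem nor a limit law for the MLE was available for a null recurrent equation (\ref{sde}) with $b\ne0$ and $H\neq\frac12$. The threshold in (\ref{A}) was observed numerically in \cite{GCM}, where potentials growing like $|z|^c$ with $c<2-\frac1H$ were found not to confine the process. Theorem \ref{th1} confirms this for smooth potentials. As for the tools, reflection positivity comes from constructive field theory (see \cite{JNO} for its link with fractional Brownian motion), and differentiation in the rate of the kicks is the Margulis--Russo method of percolation theory. Peres \cite{Pe} applies a correlation inequality to the related problem of points of increase of random walks. The conditioning in Lemma \ref{first} is standard in regularization by noise, see e.g.\ \cite{BLM}.

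Section 2 collects the facts about $B$ that we need. The results are stated and proved in Section 3.

\section{Basic facts about fractional Brownian motion}

Fix $H\in(\frac12,1)$, and let $B=(B_t)_{t\in\R}$ be a two-sided fractional Brownian motion. We set $\vartheta_tB=B_{t+\cdot}-B_t$, and we write $Z\circ\vartheta_t$ for a functional $Z$ evaluated at $\vartheta_tB$. The letters $c$ and $C$ denote positive constants which may change from line to line.

\subsection{Deterministic integrands and conditioning}

The Wiener integral $h\mapsto B(h)$ is an isometry on the completion $\HH$ of the step functions for
\[
|h|^2_\HH=H(2H-1)\iint h(s)h(t)|t-s|^{2H-2}dsdt=c\int|\widehat h(\lambda)|^2|\lambda|^{1-2H}d\lambda .
\]
The Mandelbrot--Van Ness representation reads $B(h)=c\int\big(\int h(t)(t-s)_+^{H-3/2}dt\big)d\overline W_s$, with $\overline W$ a two-sided Brownian motion. Let $\FF_t$ be generated by the increments of $\overline W$ before time $t$. There is $\sigma>0$ such that, for $0\le s<t$,
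\begin{equation}\label{cond}
B_t-E[B_t|\FF_s]\ \mbox{ is independent of $\FF_s$ and has law }\ \mathcal N\big(0,\sigma^2(t-s)^{2H}\big).
\end{equation}
For $w\in L^2(\R)$, set
\[
[w]^2=\iint\frac{|w(t)-w(s)|^2}{|t-s|^{2H}}\,dsdt=c\int|\widehat w(\lambda)|^2|\lambda|^{2H-1}d\lambda .
\]
Up to a constant this is the norm dual to $|\cdot|_\HH$. In particular,
\begin{equation}\label{dual}
\Big|\int h(t)w(t)\,dt\Big|\le C|h|_\HH\,[w].
\end{equation}
Suppose that $w$ vanishes outside an interval of length $u$, and that $|w|\le a$ and $|w(t)-w(s)|\le a(|t-s|/u)^{1/2}$ on this interval. Then direct integration gives
\begin{equation}\label{window}
[w]\le C\,a\,u^{1-H}.
\end{equation}

\subsection{Correlation inequalities}

Let $r\ge1$ and let $h$ be a step function supported in $[0,1]$. Then $E[B(h)|\FF_{-r}]=\int_0^1h\psi$, where $\psi(t)=c\int_{-\infty}^{-r}(t-s)^{H-3/2}d\overline W_s$ satisfies $E\int_0^1(\psi^2+\psi'^2)\le Cr^{2H-2}$. By (\ref{dual}) and (\ref{window}),
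\[
\big\|E[B(h)|\FF_{-r}]\big\|_2\le\rho(r)|h|_\HH,\qquad\rho(r)=1\wedge Cr^{H-1}.
\]
Hence the inequalities of Gebelein and Nelson (see \cite[Chapters 5 and 10]{Ja}) give
\begin{equation}\label{gn}
|{\rm Cov}(Z,Z')|\le\rho(r)\|Z\|_2\|Z'\|_2,\qquad P(A\cap A')\le\big(P(A)P(A')\big)^{1/(1+\rho(r))},
\end{equation}
whenever $Z,A$ depend only on $(B_t)_{t\in[0,1]}$ and $Z',A'$ are $\FF_{-r}$-measurable.

Next, let $\check B_t=-B_{-t}$, which is again a fractional Brownian motion. \emph{Reflection positivity} is the following inequality, valid for any square integrable functional $F$ of $(B_t)_{t\le0}$:
\begin{equation}\label{rp}
E[F(B)F(\check B)]\ge E[F(B)]^2.
\end{equation}
To check it, note that for $h,h'$ supported in $\R_-$,
\[
E[B(h)\check B(h')]=H(2H-1)\iint h(s)h'(t)(|s|+|t|)^{2H-2}dsdt .
\]
Since $(|s|+|t|)^{2H-2}=c\int_0^\infty\lambda^{1-2H}e^{-\lambda|s|}e^{-\lambda|t|}d\lambda$, this equals $\langle h,\mathcal Rh'\rangle_\HH$ for a nonnegative self-adjoint contraction $\mathcal R$. If $f_q$ are the kernels of the chaotic expansion of $F$, the left-hand side of (\ref{rp}) is $E[F]^2+\sum_{q\ge1}q!\langle f_q,\mathcal R^{\otimes q}f_q\rangle$, and all these terms are nonnegative.

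\subsection{Girsanov transformation}\label{gir}

We refer to \cite{DU,NO} for this subsection. Set $\beta=H-\frac12$. For a piecewise $\frac12$-H\"older function $w$ on $\R_+$, let
\[
\KK w(t)=c_H\Big(t^{-\beta}w(t)+\beta\int_0^t\frac{w(t)-(t/s)^\beta w(s)}{(t-s)^{1+\beta}}\,ds\Big).
\]
There is an invertible causal linear transformation, compatible with scaling, which maps $(B_t)_{t\ge0}$ to a Brownian motion $W$ with the same filtration. For a suitable $c_H>0$, it maps $B+\int_0^\cdot w$ to $W+\int_0^\cdot\KK w$. The norm of $\KK w$ in $L^2([0,T])$ is the Cameron--Martin norm of $\int_0^\cdot w$ on $[0,T]$. By duality, it is a constant times the infimum of $[\widetilde w]$ over all extensions $\widetilde w$ of $w|_{[0,T]}$. Thus, for any such extension,
\begin{equation}\label{cm}
c\iint_{[0,T]^2}\frac{|w(t)-w(s)|^2}{|t-s|^{2H}}\,dsdt\le\int_0^T(\KK w)^2dt\le C[\widetilde w]^2 .
\end{equation}
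Let now $w$ be random, adapted to the filtration of $W$, and zero outside $[0,T]$. On any compact time interval and for any $r>0$,
\begin{equation}\label{tv}
d_{TV}\Big({\rm Law}\big(B+\textstyle\int_0^\cdot w\big),{\rm Law}(B)\Big)\le P([w]>r)+Cr .
\end{equation}
Indeed, it suffices to stop $\KK w$ when $\int(\KK w)^2$ exceeds $Cr^2$, and to apply Girsanov's theorem and Pinsker's inequality.

\subsection{Local time}\label{lt}

The process $B$ has a jointly continuous local time $L_T(z)$, and we write $L_T=L_T(0)$. The field $(T^{H-1}L_{Tt}(T^Hz))_{t,z}$ has the law of $(L_t(z))_{t,z}$. The map $z\mapsto L_1(z)$ is bounded and H\"older continuous from $\R$ to every $L^q(\Omega)$, with an exponent independent of $q$, and $\sup_zL_1(z)$ has moments of all orders; see \cite{Be,GH}. M\"onch \cite{Mo} proved that $P(L_T\le1)=O(T^{H-1})$, that is, $P(L_1\le r)=O(r)$ as $r\to0$. By the Borel--Cantelli lemma along $T=2^k$, for any $\eps>0$ we have almost surely
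\begin{equation}\label{low}
T^{1-H-\eps}\le L_T\le T^{1-H+\eps}\quad\mbox{for all large $T$.}
\end{equation}

\section{Statements and proofs of the main results}

Throughout this section, $H\in(\frac12,1)$ and $X$ is the solution to (\ref{sde}).

\begin{theorem}\label{th1}
Assume (\ref{A}). There exist $\delta=\delta(H,\gamma)>0$ and a Radon measure $\mu$ on $\R$, which charges every nonempty open interval and satisfies $\mu([y,y+1])\to1$ as $|y|\to\infty$, such that the following holds for every $x\in\R$ as $T\to\infty$.
\begin{enumerate}
\item For every $\eps>0$, almost surely, $\sup_{t\le T}|X_t-B_t|=O(T^{1-H\gamma+\eps})$. Here $1-H\gamma<H$.
\item For every bounded Borel function $f$ with compact support, almost surely,
\[
\int_0^Tf(X_t)\,dt=\mu(f)L_T+O(T^{1-H-\delta})\qquad\mbox{and}\qquad\frac1{L_T}\int_0^Tf(X_t)\,dt\to\mu(f).
\]
\end{enumerate}
In particular, for the topology of locally uniform convergence,
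\[
\Big(T^{-H}X_{Tt},\ T^{H-1}\int_0^{Tt}f(X_s)\,ds\Big)_{t\ge0}\law\big(B_t,\ \mu(f)L_t\big)_{t\ge0}.
\]
\end{theorem}

The restrictions on $\gamma$ and $H$ are both needed. If $b(z)=\jb z^{-\gamma}$ with $\gamma=\frac1H-1$, then $X_T-x-B_T\ge T\jb{\sup_{t\le T}|X_t|}^{-\gamma}$, which is incompatible with $\sup_{t\le T}|X_t-B_t|=o(T^H)$. For $H=\frac12$ the limit may be skew. For $H<\frac12$ and $0\le b\not\equiv0$ supported in $[-1,1]$, one has $\int_0^Tb(X_t)dt\le2+2\sup_{t\le T}|B_t|$, which is negligible with respect to $T^{1-H}$.

We turn to estimation. Let $b=b_0+\theta\cdot f$, where $b_0$ is known and satisfies (\ref{A}), the components of $f=(f_1,\ldots,f_d)$ are known, linearly independent, compactly supported Lipschitz functions, and $\theta\in\R^d$ is unknown. Then $b$ satisfies (\ref{A}) with a larger $K$. Let $P^T_\theta$ be the law of $(X_t)_{t\le T}$. Let $Z$ be the image of $X-x-\int_0^\cdot b_0(X_s)ds$ under the transformation of Section \ref{gir}, and set
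\[
Q=\KK(f(X)),\qquad I_T=\int_0^TQ_tQ_t^\top dt,\qquad M_T=\int_0^TQ_t\,dW_t .
\]
The processes $Z$, $Q$ and $I$ are computed from the observed path, and $dZ_t=\theta\cdot Q_tdt+dW_t$. The laws $P_\theta^T$ are equivalent (see \cite{TV}, or apply \cite[Theorem 7.7]{LS} to the transform of $X-x$), and under $P_\theta^T$,
\begin{equation}\label{lik}
\log\frac{dP^T_{\theta+v}}{dP^T_\theta}=v\cdot M_T-\frac12v^\top I_Tv .
\end{equation}
When $I_T$ is invertible, the MLE is therefore $\widehat\theta_T=I_T^{-1}\int_0^TQ_tdZ_t=\theta+I_T^{-1}M_T$. Otherwise we set $\widehat\theta_T=0$.

\begin{theorem}\label{th2}
Fix $\theta\in\R^d$, set $r_T=T^{(1-H)/2}$, and let $G\sim\mathcal N(0,{\rm Id})$ be independent of $B$. There is a deterministic positive definite matrix $\Gamma=\Gamma(\theta)$ such that the following holds as $T\to\infty$.
\begin{enumerate}
\item Almost surely, $I_T/L_T\to\Gamma$ and $\widehat\theta_T\to\theta$.
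\item We have $(r_T^{-1}M_T,\,r_T^{-2}I_T)\law((L_1\Gamma)^{1/2}G,\,L_1\Gamma)$. Hence the model is locally asymptotically mixed normal at $\theta$ with rate $r_T$, and
\[
r_T(\widehat\theta_T-\theta)\law(L_1\Gamma)^{-1/2}G,\qquad I_T^{1/2}(\widehat\theta_T-\theta)\law G .
\]
\item Let $l:\R_+\to\R_+$ be bounded, continuous and nondecreasing. For any estimators $\widetilde\theta_T$,
\[
\lim_{a\to\infty}\liminf_{T\to\infty}\sup_{r_T|\theta'-\theta|\le a}E_{\theta'}\big[l(r_T|\widetilde\theta_T-\theta'|)\big]\ge E\big[l(|(L_1\Gamma)^{-1/2}G|)\big],
\]
and equality holds for the MLE.
\end{enumerate}
\end{theorem}

Both $\mu$ and $\Gamma$ are constructed as limits; we have no closed formula for them in general.

The proofs require some notation and several lemmas. Let $\varphi_t(x)$ be the solution to (\ref{sde}), viewed as a function of $x$ and $B$. Each $\varphi_t$ is an increasing homeomorphism of $\R$. Set $\chi=H+H\gamma-1>0$, so that $1-H\gamma=H-\chi$, and
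\[
O_T=\sup_{s,t\in[0,T]}|B_t-B_s|,\qquad D_T=\sup_{x\in\R,\,t\le T}|\varphi_t(x)-x-B_t|,\qquad N_T=\sup_{x,y\in\R}\int_0^T\1_{\{|\varphi_t(x)-y|\le1\}}dt .
\]
We write $Z_T\prec a_T$ if, for all $q\ge1$ and $\eps>0$, we have $\|Z_T\|_q\le C_{q,\eps}T^\eps a_T$ for $T\ge4$. Then $|Z_T|\le T^\eps a_T$ with \emph{overwhelming} probability, meaning $1-O(T^{-q})$ for every $q$. This relation is stable under products, and under maxima of polynomially many variables with the same law.

We shall compare $\varphi$ with a \emph{kicked flow}. Let $g(z)=K\jb z^{-\gamma}$. Let $\kappa$ be the increasing homeomorphism which is the identity outside $[-2,2]$, is affine on $[-2,-1]$ and on $[-1,2]$, and maps $-1$ to $1$. Note that
\begin{equation}\label{sym}
g\ge|b|,\qquad g(-z)=g(z),\qquad 0\le\kappa(z)-z\le2,\qquad\kappa^{-1}(z)=-\kappa(-z).
\end{equation}
Let $\Pi$ be a Poisson process on $\R$ of rate $p\in[0,1]$, independent of $B$. A kicked path solves $dY_t=g(Y_t)dt+dB_t$ between the points of $\Pi$, and jumps from $Y_{t-}$ to $\kappa(Y_{t-})$ at each $t\in\Pi$. We denote by $\Psi_{s,t}$ the increasing homeomorphism $Y_s\mapsto Y_t$, and we write
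\[
Y^x_t=\Psi_{0,t}(x)=x+B_t+A_t(x).
\]
The process $A(x)$ is nondecreasing, and $\varphi_t(x)\le Y_t^x$ by comparison.

\begin{lemma}\label{crude}
Let $T\ge4$, and let $Y$ be either $\varphi(x)$ or $Y^x$, for any configuration of kicks. Then
\[
\sup_{t\le T}|Y_t-x-B_t|\le(K+2)T^H+O_T .
\]
If $|x|>(K+3)T^H+2O_T$, then $Y$ avoids $[-T^H,T^H]$ up to time $T$, and the supremum is at most $KT^{H-\chi}$.
\end{lemma}
\begin{proof}
Outside $[-T^H,T^H]$ the kicks have no effect and the drift is at most $KT^{-H\gamma}$ in absolute value. Fix $t\le T$. Before the first visit to this interval, and after the last visit preceding $t$, the process $Y-B$ thus varies by at most $KT^{H-\chi}$ in total. Its increment between these two visits is at most $2T^H+O_T$ in absolute value. This gives the first claim, and the second follows from it.
\end{proof}

The next lemma expresses that the barrier is finite. It would be false for a reflecting wall.

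\begin{lemma}\label{leak}
Let $J$ be an interval of positive length and let $R,\eps>0$. There is $C$ such that, for all $x\in\R$, $p\in[0,1]$, $t\ge1$, and for $Y$ equal to $\varphi(x)$ or $Y^x$,
\[
P(|Y_t|\le R)\le C\,P(Y_t\in J)+\eps\,E\big[\jb{Y_t}^{-2}\big].
\]
\end{lemma}
\begin{proof}
We may assume $|J|\le1$. Let $J'$ be the middle half of $J$ and let $s=t-|J|/(4K)$. Condition on $\FF_s$ and on the kicks up to time $s$. By (\ref{cond}), $Y_t=m+\xi+e$, where $m$ is known, $\xi$ is centered Gaussian with a fixed positive variance, and $|e|\le|J|/4+2\nu$. Here $\nu$ is the number of kicks in $(s,t]$, which is Poisson with mean at most $1$ and independent of $\xi$. Conditionally, we thus have
\[
P(|Y_t|\le R)\le C\jb m^{-3},\qquad E\big[\jb{Y_t}^{-2}\big]\ge c\jb m^{-2},\qquad P(Y_t\in J)\ge c\,P(m+\xi\in J').
\]
The first two bounds give the conditional version of the claim when $|m|$ exceeds some $m_0(\eps)$. The third one gives it when $|m|\le m_0(\eps)$.
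\end{proof}

We come to the key estimate.

\begin{lemma}\label{key}
For every $T\ge4$, there is a rate $p\in[0,1]$ for which
\[
\int_\R dx\int_0^TP\big(Y_t^x\in[-1,0]\big)\,dt\le CT^{H+\frac12}.
\]
\end{lemma}
\begin{proof}
Write $E_p$ for the expectation at rate $p$, and set
\[
U_s=\Psi_{-s,0}^{-1}(0)-\Psi_{-s,0}^{-1}(-1),\qquad V_s=\Psi_{0,s}(1)-\Psi_{0,s}(0).
\]
By Lemma \ref{crude}, these variables are bounded in $L^2$ for $s\le T$. By stationarity, the quantity to be estimated is $m(p)=E_p\int_0^TU_sds$.

By (\ref{sym}), if $Y$ is a kicked path for $(B,\Pi)$, then the right-continuous version of $t\mapsto-Y_{-t}$ is a kicked path for $(\check B,-\Pi)$. Hence $V_s(B,\Pi)=U_s(\check B,-\Pi)$ almost surely. Let $F(B)=E_p[\int_0^TU_sds\,|\,B]$, which depends only on $(B_t)_{t\le0}$. Given $B$, the processes $U$ and $V$ are independent, because they use the kicks on disjoint half-lines. So (\ref{rp}) yields
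\begin{equation}\label{k1}
E_p\Big[\int_0^TU_sds\int_0^TV_sds\Big]=E[F(B)F(\check B)]\ge m(p)^2 .
\end{equation}

Let $\Psi^0$ be the flow of $dY=g(Y)dt+dB$ without kicks. For $t\le2T$, set
\[
\Xi_t=\int_\R\big(\Psi_{0,t}(x)-\Psi^0_{0,t}(x)\big)dx .
\]
By Lemma \ref{crude}, the integrand lies in $[0,C(T^H+O_{2T})]$ and vanishes for $|x|>C(T^H+O_{2T})$. Thus $0\le\Xi_t\le C(T^H+O_{2T})^2$ for every configuration of kicks.

Adding a kick at time $s\in(0,t)$ turns $\Psi_{s,t}\circ\Psi_{0,s}$ into $\Psi_{s,t}\circ\kappa\circ\Psi_{0,s}$. This never decreases the integrand. If $\Psi_{0,s}(x)\in[-1,0]$, then $\kappa(\Psi_{0,s}(x))\ge1$, and the integrand increases by at least $\Psi_{s,t}(1)-\Psi_{s,t}(0)$. After a time shift by $s$, we see that the expected increase of $\Xi_t$ is at least $E_p[U_sV_{t-s}]$.

For a bounded functional $\Xi$ of $\Pi\cap[0,t]$, the Margulis--Russo formula \cite[Chapter 19]{LP} states that $\frac d{dp}E_p[\Xi]=\int_0^tE_p[\Xi(\Pi\cup\{s\})-\Xi(\Pi)]ds$. Applying it conditionally on $B$, we get
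\[
\int_0^1dp\int_0^tE_p[U_sV_{t-s}]\,ds\le E_1[\Xi_t]\le CT^{2H}.
\]
We integrate over $t\in[0,2T]$ and use $U,V\ge0$ together with (\ref{k1}). This gives $\int_0^1m(p)^2dp\le CT^{2H+1}$.
\end{proof}

\begin{lemma}\label{first}
Let $\delta_0=\frac14\min(H-\frac12,\chi)$. Then $P(D_T>T^{H-\delta_0})\le CT^{-\delta_0}$.
\end{lemma}
\begin{proof}
Let $T$ be large, take $p$ from Lemma \ref{key}, and set $a(x)=E\int_0^Tg(Y^x_t)dt\le KT$. Since $\kappa(z)-z\le Cg(z)$, the compensation formula gives $E[A_T(x)]\le C_0\,a(x)$, with $C_0$ independent of $x$, $p$ and $T$.

For a smooth function $h$ which is bounded together with its derivative, let $h^{(u)}$ be the convolution of $h$ with $\mathcal N(0,\sigma^2u^{2H})$, and let $\Lambda(h)=\int_0^\infty\|(h^{(u)})'\|_\infty du$. For fixed $t$, the chain rule for $s\mapsto h(x+B_t+A_s)$ gives
\begin{align*}
h(Y_t^x)=h(x+B_t)&+\int_0^th'(x+B_t+A_s)g(Y^x_s)\,ds\\
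&+\sum_{s\in\Pi\cap(0,t]}\big(h(x+B_t+A_s)-h(x+B_t+A_{s-})\big).
\end{align*}
Condition the term of index $s$ on $\Pi$ and $\FF_s$. By (\ref{cond}), the last two terms have total expectation at most $E\int_0^t\|(h^{(t-s)})'\|_\infty dA_s$. Integrating in $t$, we obtain
\begin{equation}\label{res}
E\int_0^Th(Y_t^x)\,dt\le\int_0^TE[h(x+B_t)]\,dt+C_0\Lambda(h)\,a(x).
\end{equation}
As $g(z)\le K|z|^{-\gamma}$ with $\gamma<1$, we have $\|(g^{(u)})'\|_\infty\le C(1\wedge u^{-1-\chi})$, so that $\Lambda(g)<\infty$. For $R\ge1$, let $h_R(z)=R^{-\gamma}g(z/R)$. Then
\[
h_R\le g\le2h_R+K\1_{[-R,R]},\qquad\Lambda(h_R)=R^{-\chi/H}\Lambda(g),\qquad\int_0^TE[g(x+B_t)]\,dt\le CT^{H-\chi}.
\]
Fix $R$ such that $2C_0\Lambda(h_R)\le\frac13$. By Lemma \ref{leak}, for $t\ge1$,
\[
K\,P(|Y^x_t|\le R)\le C\,P(Y^x_t\in[-1,0])+\tfrac13E[g(Y_t^x)].
\]
We combine this with (\ref{res}) for $h=h_R$, and we absorb $\frac23a(x)$ into the left-hand side:
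\[
a(x)\le CT^{H-\chi}+C\int_0^TP(Y^x_t\in[-1,0])\,dt .
\]
Set $M=T^{H+\delta_0}$ and $r=T^{H-\delta_0}$. By Lemma \ref{key},
\begin{equation}\label{int}
E\int_{-2M}^{2M}A_T(x)\,dx\le CMT^{H-\chi}+CT^{H+\frac12}\le Cr^2T^{-\delta_0}.
\end{equation}
By Lemma \ref{crude}, with overwhelming probability $A_T(x)\le r$ for all $|x|>M$. Suppose that $A_T(x)>r$ for some $|x|\le M$. Since $z\mapsto z+A_T(z)$ is increasing, we then have $A_T>r/2$ on $[x,x+r/2]$, and the integral in (\ref{int}) is at least $r^2/4$. Hence $P(\sup_xA_T(x)>r)\le CT^{-\delta_0}$.

Finally, $\varphi_t(x)-x-B_t\le A_T(x)$ for all $t\le T$. The lower bound is obtained by applying the same argument to $-X$, whose drift also satisfies (\ref{A}).
\end{proof}

This small gain over the trivial exponent $H$ improves itself.

\begin{lemma}\label{apriori}
We have $N_T\prec T^{1-H}$ and $D_T\prec T^{H-\chi}$.
\end{lemma}
\begin{proof}
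Let $\eta=\delta_0/8$, $n=\lceil T^\eta\rceil$ and $\tau=T/n$. Cut $[0,T]$ into $n$ blocks of length $\tau$.

\emph{Step 1: $D_T\prec\tau^H$.} The flow property gives $D_T\le\sum_{j<n}D_\tau\circ\vartheta_{j\tau}$. Call block $j$ bad if $D_\tau\circ\vartheta_{j\tau}>\tau^{H-\delta_0}$. This event depends only on the increments of $B$ in the block, and it has probability $\pi\le C\tau^{-\delta_0}$. Fix an integer $k$, and choose an integer $r$ with $(1+\rho(r))^k\le2$. By scaling and repeated use of (\ref{gn}), $k$ given blocks separated by gaps of length at least $r\tau$ are all bad with probability at most $\pi^{k(1+\rho(r))^{-k}}\le\pi^{k/2}$. So the probability that there are at least $k(r+1)$ bad blocks is at most $n^k\pi^{k/2}\le C_kT^{-k\eta}$. Outside this event, Lemma \ref{crude} gives
\[
D_T\le n\tau^{H-\delta_0}+C_k\big(\tau^H+\max_{j<n}O_\tau\circ\vartheta_{j\tau}\big)\prec\tau^H .
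\]
Since $k$ is arbitrary and $D_T\le KT$, the claim follows.

\emph{Step 2: visits of $B$.} We have
\begin{equation}\label{vis}
\sup_{y\in\R}\#\{0\le j<n:\ |B_j-y|\le1\}\prec n^{1-H}.
\end{equation}
Indeed, (\ref{cond}) gives $P(|B_j-y|\le2\,|\,\FF_i)\le C(j-i)^{-H}$ for $0\le i<j$. So the $k$th moment of $\#\{j<n:|B_j-y|\le2\}$ is at most $C_kn^{k(1-H)}$, uniformly in $y$. With overwhelming probability, it suffices to take the maximum over the integers $|y|\le n^2$.

\emph{Step 3: iteration.} If $|\varphi_t(x)-y|\le1$ at some time $t$ of block $j$, then
\[
|B_{j\tau}-(y-x)|\le1+D_T+\max_{i<n}O_\tau\circ\vartheta_{i\tau}\prec\tau^H .
\]
By (\ref{vis}) and scaling, the supremum over $x,y$ of the number of such blocks is $\prec n^{1-H}$. Block $j$ contributes at most $N_\tau\circ\vartheta_{j\tau}$ to $N_T$. Hence the bound $N_T\prec T^\nu$ implies the bound $N_T\prec T^{\eta(1-H)+(1-\eta)\nu}$. Starting from $\nu=1$ and iterating, we get $N_T\prec T^{1-H}$. To finish, cut $[-T^H,T^H]$ into unit intervals:
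\[
D_T\le\sup_x\int_0^Tg(\varphi_t(x))\,dt\le CN_T\,T^{H(1-\gamma)}+KT^{1-H\gamma}\prec T^{H-\chi}.\qedhere
\]
\end{proof}

The next lemma is a law of large numbers for $B$ alone. It is important that no regularity is required of $\Phi$. Let $\mathsf k(z)=(1-|z|)_+$.

\begin{lemma}\label{free}
There is $\delta_1=\delta_1(H)>0$ with the following property. Let $M\ge1$, and let $\Phi(z,B)$ be a Borel function of $z\in\R$ and of $(B_t)_{t\in[0,1]}$ such that $|\Phi(z,B)|\le\1_{\{|z|\le M\}}$. Set $c_\Phi=\int E[\Phi(z,B)]dz$. Then, for all $x\in\R$ and $n\ge1$,
\[
\Big\|\sum_{j<n}\Phi(x+B_j,\vartheta_jB)-c_\Phi\sum_{j<n}\mathsf k(x+B_j)\Big\|_2\le CM^3n^{1-H-\delta_1}.
\]
\end{lemma}
\begin{proof}
Set $a=(1-H)/9$ and $\xi_j=\Phi(x+B_j,\vartheta_jB)$. Considering $(\Phi-c_\Phi\mathsf k)/(3M)$, we see that it suffices to prove, for $c_\Phi=0$ and $n$ large, that
\begin{equation}\label{sec}
\sum_{i,j<n}E[\xi_i\xi_j]\le CM^3n^{(2-a)(1-H)}.
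\end{equation}
By (\ref{cond}), $E|\xi_i\xi_j|\le CM^2(1+i)^{-H}(1+j-i)^{-H}$ for $i\le j$. This takes care of the pairs with $i\le n^{1-a}$ or $j-i\le n^{1-a}$.

Fix any other pair $i<j$, and let $V=n^{-H}(B_i,B_j)$. By (\ref{cond}), the covariance matrix of $V$ has determinant at least $cn^{-4a}$. Its trace is at most $2$, so its eigenvalues are at least $cn^{-4a}$. Let $\mathcal G$ be generated by the increments of $B$ in $[i,i+1]$ and in $[j,j+1]$, and let $V'=E[V|\mathcal G]$.

We claim that $\|V'\|_2\le Cn^{H-1}$. Let $h$ be supported in one of these two intervals, and let $t\in[0,n]$. The part of $[0,t]$ within distance $1$ of the interval contributes at most $C|h|_\HH$ to $|E[B(h)B_t]|$. The rest contributes $\int hw$, where $|w|+|w'|\le Cn^{2H-1}$ on the interval. By (\ref{dual}) and (\ref{window}), $|E[B(h)B_t]|\le Cn^{2H-1}|h|_\HH$. Since the Gaussian spaces of the two intervals have correlation at most $\rho(j-i-1)\le\frac12$, the claim follows.

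Given $\mathcal G$, the vector $V$ is Gaussian with mean $V'$ and covariance ${\rm Cov}(V)+O(n^{2H-2})$. A planar Gaussian density whose covariance has eigenvalues at least $cn^{-4a}$ is bounded by $Cn^{4a}$, and it is $Cn^{8a}$-Lipschitz in its argument, its mean and its covariance. Therefore the conditional density of $(x+B_i,x+B_j)$ equals
\[
n^{-2H}\Big(p_{ij}+O\big(n^{8a}(Mn^{-H}+|V'|+n^{2H-2})\big)\Big)\quad\mbox{on $[-M,M]^2$},
\]
where $p_{ij}\le Cn^{4a}$ is the density of $V$ at $-n^{-H}(x,x)$. The variable $\overline\Phi=\int\Phi(z,B)dz$ is centered and bounded by $2M$. Using (\ref{gn}), we obtain
\begin{align*}
|E[\xi_i\xi_j]|&\le n^{-2H}p_{ij}\big|E[(\overline\Phi\circ\vartheta_i)(\overline\Phi\circ\vartheta_j)]\big|+CM^3n^{-2H+8a+H-1}\\
&\le CM^3n^{-2H+8a+H-1}=CM^3n^{-2H-a}.
\end{align*}
Summing over $i$ and $j$ gives (\ref{sec}).
\end{proof}

In view of Theorem \ref{th2}, we need additive functionals which also depend on the noise. Let $m\ge1$ and $y\in\R$, and let $\|B\|_{(m)}$ be the $\frac12$-H\"older seminorm of $B$ on $[0,m]$. An \emph{$(m,y)$-observable} is a Borel function $F(z,B)$ of $z\in\R$ and of $(B_t)_{t\in[0,m]}$ such that
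\[
|F(z,B)|\le\zeta\,\1_{\{|z-y|\le\zeta\}},\qquad\zeta=m(1+\|B\|_{(m)})^2 .
\]
For such an $F$ we set
\[
S_T(x)=\int_0^TF(\varphi_t(x),\vartheta_tB)\,dt,\qquad\mu_T(F)=\frac1T\int_\R E[S_T(x)]\,dx .
\]
In the next two lemmas, constants may depend on $m$, but not on $F$, $x$ or $y$ (except in almost sure statements). Since $\sup_{t\le T}\zeta\circ\vartheta_t\prec1$, Lemma \ref{apriori} gives
\begin{equation}\label{ap}
\sup_x\int_0^T|F(\varphi_t(x),\vartheta_tB)|\,dt\prec T^{1-H}.
\end{equation}
Moreover, the integral in (\ref{ap}) vanishes when $|x-y|$ exceeds a random radius which is $\prec T^H$. In particular $\mu_T(F)\prec1$. The function $x\mapsto L_T(y-x)$ obeys the same bounds on its size and on its support.

\begin{lemma}\label{renorm}
Let $\eta=(1-H)\chi/10$. There is $\delta_2=\delta_2(H,\gamma)>0$ such that, for all large $T$ and all $\tau\in[T^{1-\eta},T^{1-\eta/2}]$,
\[
E\big|S_T(x)-\mu_\tau(F)L_T(y-x)\big|\le CT^{1-H-\delta_2}.
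\]
\end{lemma}
\begin{proof}
Let $n=\lfloor T/\tau\rfloor$, $t_j=j\tau$, $u=T^{1-\chi/2}$ and $\tau'=\tau-u-m$. We have $\frac12T^{\eta/2}\le n\le T^\eta$, $\chi\ge20\eta$, and
\begin{equation}\label{sc}
(u/\tau)^H\le(u/\tau)^{1-H}\le T^{-4\eta},\qquad T^{H-\chi}\le T^{-\chi/2}u^H .
\end{equation}
Below, $\eps\in(0,\eta)$ is as small as we wish.

\emph{Step 1: bringing the solution back to $x+B$.} We define a continuous adapted process $\widetilde X$ such that $\widetilde X_{t_j}=x+B_{t_j}$ for $0\le j\le n$. Outside the windows $J_j=[t_j-u,t_j]$, $1\le j\le n$, it follows equation (\ref{sde}). On $J_j$ we set
\[
\widetilde X_t=x+B_t+a_j\,\frac{t_j-t}u,\qquad\mbox{where } a_j=\widetilde X_{t_j-u}-x-B_{t_j-u}.
\]
Then $\widetilde X$ is the solution to (\ref{sde}) driven by
\[
\widetilde B=B+\int_0^\cdot w_s\,ds,\qquad w_t=-\sum_{j=1}^n\1_{J_j}(t)\Big(b(\widetilde X_t)+\frac{a_j}u\Big).
\]
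We have $|a_j|\le D_\tau\circ\vartheta_{t_{j-1}}$. By Lemma \ref{apriori} and scaling, with overwhelming probability,
\[
|a_j|\le T^{\eps+H-\chi}\quad\mbox{and}\quad|B_t-B_s|\le T^\eps u^H(|t-s|/u)^{1/2}\quad\mbox{for all $j$ and $s,t\in J_j$.}
\]
In addition, $|x+B_{t_j}|\ge3T^\eps u^H$ for all $1\le j\le n$, except with probability $CnT^\eps(u/\tau)^H\le CT^{-\eta}$. When all these bounds hold, $|\widetilde X|\ge u^H$ on each window. By (\ref{A}), the function $w\1_{J_j}$ then satisfies the hypotheses of (\ref{window}) with
\[
a=CT^\eps\big(u^{-H\gamma}+T^{H-\chi}/u\big)\le CT^{\eps+H-\chi}/u .
\]
So, with probability at least $1-CT^{-\eta}$,
\begin{equation}\label{w}
[w]\le CnT^{\eps+H-\chi}u^{-H}\le CT^{-\eta},\qquad\sup_{t\ge0}|\widetilde B_t-B_t|\le CnT^{\eps+H-\chi}\le C\tau^H/n .
\end{equation}
By (\ref{tv}), the laws of $\widetilde B$ and $B$ on $[0,T+m]$ are within $CT^{-\eta}$ in total variation.

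\emph{Step 2: averaging.} Consider the following two functionals of the driving path:
\[
S'(B)=\sum_{j<n}\int_{t_j}^{t_j+\tau'}F(\varphi_t(x),\vartheta_tB)\,dt,\qquad\ell(B)=\tau^{1-H}\sum_{j<n}\mathsf k\Big(\frac{x-y+B_{t_j}}{\tau^H}\Big).
\]
Let $\Phi_1(z,B)=S_{\tau'}(z)$ and $\Phi_2(z,B)=L_\tau(y-z)$. Both depend only on $z$ and $(B_t)_{t\in[0,\tau]}$. Since $\widetilde B$ and $B$ have the same increments on $[t_j,t_j+\tau'+m]$,
\[
S'(\widetilde B)=\sum_{j<n}\Phi_1(x+B_{t_j},\vartheta_{t_j}B),\qquad L_{n\tau}(y-x)=\sum_{j<n}\Phi_2(x+B_{t_j},\vartheta_{t_j}B).
\]
Set $c_1=\tau^{-1}\int E[\Phi_1(z,B)]dz\prec1$, and note that $\tau^{-1}\int\Phi_2(z,B)dz=1$. With overwhelming probability, $|\Phi_i(z,B)|\le T^\eps\tau^{1-H}\1_{\{|z-y|\le T^\eps\tau^H\}}$ for all $z$. Replacing $\Phi_i$ by $0$ on the complementary event creates errors which are $O(T^{-q})$ in $L^1$ for every $q$. We can then rescale time by $\tau$ and space by $\tau^H$, and apply Lemma \ref{free} with $M=T^\eps$. This gives
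\begin{equation}\label{av}
E|S'(\widetilde B)-c_1\ell(B)|+E|L_{n\tau}(y-x)-\ell(B)|\le CT^{1-H+4\eps-\eta\delta_1/2}.
\end{equation}

\emph{Step 3: conclusion.} On the event (\ref{w}) we have $|\ell(\widetilde B)-\ell(B)|\le C\tau^{1-H}$. Let $\Delta=S'-c_1\ell$. By (\ref{av}) and Markov's inequality, there is $\delta'=\delta'(H,\gamma)\in(0,\eta)$ such that
\[
P\big(|\Delta(\widetilde B)|>T^{1-H-\delta'}\big)\le CT^{-\delta'}.
\]
By Step 1, the same bound holds for $\Delta(B)$. As $\Delta(B)\prec T^{1-H}$ by (\ref{vis}) and (\ref{ap}), the Cauchy--Schwarz inequality gives $E|\Delta(B)|\le CT^{1-H-\delta'/3}$. Together with (\ref{av}), this bounds $E|S'(B)-c_1L_{n\tau}(y-x)|$ as required. Finally, we apply (\ref{ap}) and the remarks following it to the omitted time intervals:
\begin{gather*}
S_T(x)-S'(B)\prec nu^{1-H}+\tau^{1-H},\qquad L_T(y-x)-L_{n\tau}(y-x)\prec\tau^{1-H},\\
c_1-\mu_\tau(F)\prec\tau^{-1}\tau^Hu^{1-H}=(u/\tau)^{1-H}.
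\end{gather*}
By (\ref{sc}) and $\tau\le T^{1-\eta/2}$, each of these errors saves a fixed power of $T$.
\end{proof}

\begin{lemma}\label{limit}
There is $\delta=\delta(H,\gamma)>0$ such that, for any $(m,y)$-observable $F$, the limit $\mu(F)=\lim_{T\to\infty}\mu_T(F)$ exists and $|\mu_T(F)-\mu(F)|\le CT^{-\delta}$ for $T\ge4$. Moreover, for every $x$, almost surely,
\[
S_T(x)=\mu(F)L_T+O(T^{1-H-\delta})\qquad\mbox{and}\qquad S_T(x)/L_T\to\mu(F).
\]
\end{lemma}
\begin{proof}
Integrate the bound of Lemma \ref{renorm} over $|x-y|\le T^{H+\delta_2/2}$. The other values of $x$ contribute $O(T^{-q})$ for every $q$, and $\int L_T(z)dz=T$. Hence
\[
|\mu_T(F)-\mu_\tau(F)|\le CT^{-\delta_2/2}\quad\mbox{whenever}\quad\frac{\log T}{\log\tau}\in\Big[\frac1{1-\eta/2},\frac1{1-\eta}\Big].
\]
Every large enough number is a product of elements of this interval. So, for $\tau$ large and fixed, every large enough $T$ can be reached from $\tau$ by finitely many such steps, and the errors add up to at most $C\tau^{-\delta_2/2}$. This proves the first assertion.

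By Lemma \ref{renorm} and the H\"older continuity recalled in Section \ref{lt}, there is now $\delta'=\delta'(H,\gamma)>0$ such that $E|S_T(x)-\mu(F)L_T|=O(T^{1-H-2\delta'})$ for fixed $x$ and $y$. Let $T_k=k^q$ with $q>1\vee(1/\delta')$. By the Borel--Cantelli lemma, $S_{T_k}(x)-\mu(F)L_{T_k}=O(T_k^{1-H-\delta'})$ almost surely. By (\ref{ap}), the oscillations of $S(x)$ and of $L$ on $[T_k,T_{k+1}]$ are $\prec T_k^{(1-1/q)(1-H)}$. A second use of the Borel--Cantelli lemma gives the almost sure expansion. The convergence of the ratio follows from (\ref{low}).
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem \ref{th1}]
Point 1 follows from $D_T\prec T^{1-H\gamma}$ and the Borel--Cantelli lemma along $T=2^k$. A bounded function with compact support is an observable, so point 2 is contained in Lemma \ref{limit}. The convergence in law follows from points 1 and 2 by self-similarity. It remains to study $\mu$.

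The indicator of a Borel subset of $[y,y+1]$ is a $(1,y)$-observable. So the measures $\mu_T$ converge in total variation on $[y,y+1]$, uniformly in $y$, and $\mu$ is a Radon measure. For fixed $T$,
\[
\mu_T([y,y+1])=\frac1T\int_0^TE\big[\varphi_t^{-1}(y+1)-\varphi_t^{-1}(y)\big]dt\le1+2KT .
\]
Since $b$ vanishes at infinity, this quantity tends to $1$ as $|y|\to\infty$, by dominated convergence. By uniformity, $\mu([y,y+1])\to1$ as well, and $\mu_T([y,y+1])\le C$ for all $y$ and all $T\ge4$. In particular $\sup_{T\ge4}\int\jb z^{-2}\mu_T(dz)=C_1<\infty$.

Choose $R$ with $\mu([-R,R])\ge1$, and let $J$ be a bounded nonempty open interval. Integrate the inequality of Lemma \ref{leak} over $x\in\R$ and $t\in[1,T]$, divide by $T$, and let $T\to\infty$. We get $1\le C_\eps\,\mu(J)+\eps C_1$. Taking $\eps<1/C_1$ shows that $\mu(J)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
1. Fix $\lambda\in\R^d\setminus\{0\}$, and let $\phi=\lambda\cdot f\neq0$. Set $w_t=\phi(X_t)\1_{\{t\ge0\}}$ and $q=\lambda\cdot Q=\KK w$. For $m\in[1,\infty]$, let
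\[
q^{m}_t=c_H\beta\int_0^m(w_t-w_{t-r})\,r^{-1-\beta}dr .
\]
We have
\[
|q_t-q_t^\infty|\le C\int_0^t\frac{(t/s)^\beta-1}{(t-s)^{1+\beta}}\,|w_s|\,ds\le\frac Ct\int_0^t\big(s^{-\beta}+(t-s)^{-\beta}\big)|w_s|\,ds .
\]
For $t\le1$ this is at most $Ct^{-\beta}$. For $t\ge1$ it is at most $Ct^{-1}(1+\int_0^t|w_s|ds)$, which is almost surely $O(t^{-H+\eps})$ by Theorem \ref{th1} and (\ref{low}). In particular, $q-q^\infty\in L^2(\R_+)$ almost surely. Next, Minkowski's inequality gives
\begin{equation}\label{tail}
\|q^\infty-q^m\|_{L^k([0,T])}\le Cm^{-\beta}\|w\|_{L^k([0,T])},\qquad k=1,2 .
\end{equation}
For finite $m$ and $t\ge m$, we can write $q^m_t=F_m(X_{t-m},\vartheta_{t-m}B)$. As $\beta<\frac12$ and $\phi$ is Lipschitz with compact support, $|F_m(z,B)|$ is at most $C_m(1+\|B\|_{(m)})$ and vanishes for $|z|>C_m(1+\|B\|_{(m)})$. So $|F_m|$ and $F_m^2$ are observables. By Lemma \ref{limit} and (\ref{tail}), almost surely,
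\[
\limsup_{T\to\infty}\Big|L_T^{-1/2}\|q\|_{L^2([0,T])}-\mu(F_m^2)^{1/2}\Big|\le Cm^{-\beta}\mu(\phi^2)^{1/2}.
\]
Letting $m\to\infty$, we see that $\lambda^\top I_T\lambda/L_T$ converges almost surely to a finite constant. By polarization, $I_T/L_T\to\Gamma$ for some deterministic matrix $\Gamma$. The same bounds with $k=m=1$ give
\begin{equation}\label{l1}
\int_0^T|q_t|\,dt=O(T^{1-H+\eps})\quad\mbox{almost surely.}
\end{equation}

Let us show that $\Gamma$ is positive definite. Consider the observable
\[
F(z,B)=\int_{1/2}^1|\phi(\varphi_r(z))-\phi(z)|^2dr .
\]
The lower bound in (\ref{cm}) and Lemma \ref{limit} give $\lambda^\top\Gamma\lambda\ge c\,\mu(F)$. By (\ref{cond}) and the boundedness of $b$, the conditional probability given $\FF_t$ that $X_{t+r}$ lies outside the support of $\phi$ is bounded below by a positive constant, uniformly in $x$, $t\ge0$ and $r\in[\frac12,1]$. Thus $E[F(X_t,\vartheta_tB)]\ge cE[\phi(X_t)^2]$. It follows that $\mu(F)\ge c\,\mu(\phi^2)$, which is positive by Theorem \ref{th1}.

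Finally, the strong law for continuous martingales, applied to each component of $M$, gives $M_T/L_T\to0$ almost surely. Hence $\widehat\theta_T-\theta=I_T^{-1}M_T\to0$.

\medskip
2. Set $M^T_t=r_T^{-1}\lambda\cdot M_{Tt}$, $W^T_t=T^{-1/2}W_{Tt}$ and $L^T_t=T^{H-1}L_{Tt}$. The pair $(W^T,L^T)$ has the law of $(W,L)$, and $L$ is a measurable function of $W$. By point 1 and (\ref{l1}), for every $t>0$,
\[
\langle M^T\rangle_t-\lambda^\top\Gamma\lambda\,L^T_t\overset{\rm prob.}{\longrightarrow}0,\qquad\sup_{s\le t}|\langle M^T,W^T\rangle_s|=O(T^{-\frac H2+\eps})\overset{\rm a.s.}{\longrightarrow}0 .
\]
Since $L_\infty=\infty$, the time at which $\langle M^T\rangle$ reaches a given level is tight as $T\to\infty$. So the cross-bracket also tends to zero at these times. This is the hypothesis of the asymptotic Knight theorem \cite[Theorem XIII.2.3]{RY}. According to it, the Dambis--Dubins--Schwarz Brownian motion of $M^T$ and $W^T$ converge jointly in law to two independent Brownian motions $W'$ and $W$. The convergence holds jointly with $L^T$, because the law of $(W^T,L^T)$ is fixed and $L$ is a function of $W$. Therefore
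\[
(M_1^T,L_1^T)\law\big(W'(\lambda^\top\Gamma\lambda\,L_1),L_1\big)\overset{\rm law}{=}\big(\lambda\cdot(L_1\Gamma)^{1/2}G,\ L_1\big).
\]
As $\lambda$ is arbitrary, we obtain the announced convergence of $(r_T^{-1}M_T,r_T^{-2}I_T)$. In view of (\ref{lik}), this is local asymptotic mixed normality. The limit laws of the MLE follow from $\widehat\theta_T-\theta=I_T^{-1}M_T$ and $L_1>0$.

\medskip
3. The inequality is the local asymptotic minimax theorem for locally asymptotically mixed normal models, due to Jeganathan \cite{Je1}. Let $\theta_T=\theta+v_T/r_T$ with $v_T\to v$. By point 2 and Le Cam's third lemma, under $P^T_{\theta_T}$ the pair $(r_T^{-1}M_T,r_T^{-2}I_T)$, with $M_T=\int_0^TQ_tdZ_t-I_T\theta$, converges in law to $((L_1\Gamma)^{1/2}G+L_1\Gamma v,\,L_1\Gamma)$. Hence $r_T(\widehat\theta_T-\theta_T)\law(L_1\Gamma)^{-1/2}G$ under $P^T_{\theta_T}$. By compactness, the risk of the MLE converges uniformly on $\{r_T|\theta'-\theta|\le a\}$, and equality holds.
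\end{proof}

\end{document}
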